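# Random magnetic fields and arbitrary sequences of Hall plateaus within one Landau level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transitions between fractional quantum Hall plateaus are often modelled by non-interacting particles in one Landau level, broadened by a weak Gaussian random magnetic field. Huckestein wrote this model as a random matrix with a polynomial weight function and conjectured that all such weights give the same critical behavior. We prove that they do not give the same phase diagram. In any Landau level, every finite sequence of integers occurs as a sequence of Hall plateaus for some homogeneous Gaussian field with zero mean and short-range correlations. The number of critical energies in a level is therefore unbounded. In the levels $N\ge2$ the same random function can give different plateaus as a magnetic field and as a potential. If one-parameter scaling is assumed, the localization length exponent cannot be the same for all weights either.

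---

In the composite fermion picture, a transition between fractional quantum Hall plateaus is an integer transition of particles that move in a reduced magnetic field [1]. Impurities modulate the density and thereby make this field random. In the standard description of the integer effect, each broadened Landau level contains one critical energy. There the localization length diverges with a universal exponent, and the Hall conductance rises by one unit [2]. The question is whether this description holds for every kind of short-range disorder, magnetic or electrostatic.

Huckestein [3] projected a weak random magnetic field onto one Landau level. He showed that it acts as a potential in the lowest level, and in all levels if it varies slowly. In general he obtained a random Landau matrix that differs from the electrostatic one by a polynomial weight function. He conjectured that the critical behavior is the same for any polynomial weight.

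Numerical studies of particular composite fermion models support universality [4]. The known departures involve ingredients outside Huckestein's class. Power-law correlations can change the exponent [5]. A deterministic periodic potential splits the level into Hofstadter subbands, and numerically one then finds several critical energies, which merge as the disorder grows [6,7]. Rigorous work has established localization at the edges of Landau bands [8,11] and at least one delocalized energy per band [9]. The latter also holds for suitable random vector potentials [10]. These theorems do not decide how many transitions a band contains.

In this paper we determine which finite sequences of plateaus can occur within Huckestein's class. The plateaus in the two tails and the particle-hole symmetry are common to all the fields we consider. There is no further constraint. The disorder in our examples is Gaussian and translation invariant, and it has no periodic component. Like ref. [3], we neglect the coupling between Landau levels throughout.

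We set the magnetic length and $\hbar e/m^*$ equal to one. Let $R$ be the guiding center, with $[R_1,R_2]=i$, and put $W(q)=e^{iq\cdot R}$. In level $N$ the function $e^{iq\cdot x}$ acts as $\mathcal L_N(q^2/2)e^{-q^2/4}W(q)$, where $\mathcal L_N$ is the Laguerre polynomial. The Hamiltonian derived in ref. [3] for a random field $b$ is

$$\langle Nk|H^B_N|Nk'\rangle=\tfrac12\langle Nk|b|Nk'\rangle+\sum_{n<N}\langle nk|b|nk'\rangle .\tag{1}$$

Let $H^V_N$ be the projection of the same function $b$, regarded as a potential. With $P$ the projector onto the lowest level, both operators can be represented as

$$H=PvP,\qquad v=D(-\nabla^2/2)\,b .\tag{2}$$

Here $D=\mathcal L_N$ for $H_N^V$, and $D=\frac12\mathcal L_N-\mathcal L_N'$ for $H^B_N$. In both cases $D(0)>0$. We always work in the representation (2).

Fix $\sigma>0$ and let $w$ be white noise in the plane. We call $b=\tilde g*w$ *admissible* if $\tilde g$ is a real polynomial times $e^{-x^2/\sigma^2}$ and $\int\tilde g>0$. Its covariance is a polynomial times $e^{-x^2/2\sigma^2}$, and a constant polynomial gives the Gaussian correlations of ref. [3].

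Then $v=g*w$ is admissible as well, with $\hat g(q)=p(q)e^{-\sigma^2q^2/4}$ for a polynomial $p$. In the Landau gauge its matrix elements are proportional to

$$e^{-(1+\sigma^2)k^2/4}\int dy\;u\big(\sqrt{1+\sigma^2}\,y+K,\,k\big)\,e^{-y^2}F(y,k),$$

where $k=k_1-k_2$, $K=(k_1+k_2)/2$, the $u$ are uncorrelated, and $e^{-y^2}F=p\big(i(1+\sigma^2)^{-1/2}\partial_y,k\big)e^{-y^2}$. So every admissible field gives one of the random matrices covered by the conjecture.

Let $\Pi_E$ be the Fermi projector of $H$, let $\varphi_x$ be the normalized coherent state centered at $x$, and put $f_E=\Pi_E\varphi_0$. The localization length and the Hall conductance, in units of $e^2/h$, are

$$\xi(E)^8=\mathbb E\int|x|^8|f_E(x)|^2d^2x,\qquad \sigma_H(E)=2\,\mathrm{Im}\,\mathbb E\langle x_1f_E,\Pi_E\,x_2f_E\rangle .\tag{3}$$

The second expression is the Kubo–Chern formula. We use the known theorem that $\sigma_H$ is an integer for an ergodic, magnetically covariant family of projectors with $\xi<\infty$ [9,12]. The eighth power is chosen to meet the hypotheses of that theorem with room to spare.

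An energy is *critical* if $\xi$ is unbounded in each of its neighborhoods. A *plateau* is an open interval on which $\sigma_H$ is constant and, locally uniformly in $E$,

$$\mathbb E\int_{|x|>L}|f_E|^2d^2x\le C\exp(-cL^\zeta),\qquad \zeta=\frac{\ln(3/2)}{\ln100}.\tag{4}$$

The first theorem collects what all admissible fields share. Its content is expected, and we include it to have it proved for the present model.

**Theorem 1.** *Let $b$ be admissible.*

*(a) There is $E_0$ such that $E<-E_0$ is a plateau with $\sigma_H=0$ and $E>E_0$ is a plateau with $\sigma_H=1$.*

*(b) If $\xi(E)<\infty$, then $\xi(-E)<\infty$ and $\sigma_H(-E)=1-\sigma_H(E)$. Moreover $\xi(0)=\infty$.*

*(c) Between two plateaus of different height there is a critical energy.*

Our main result is that nothing else constrains the sequence of plateaus.

**Theorem 2.** *Let $N\ge0$, $\sigma>0$ and integers $m_1,\dots,m_r$ be given. There are an admissible field $b$ and energies $E_1<\dots<E_r<0$ such that each $E_j$ lies on a plateau of $H^B_N$ with $\sigma_H=m_j$. The same statement holds for $H^V_N$.*

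If neighboring terms of $0,m_1,\dots,m_r$ differ, the level contains at least $2r+1$ critical energies. For $r=1$ and $m_1=1$ the Hall conductance passes through $0,1,0,1$. It can also be negative or arbitrarily large inside a single level.

The difference between the two polynomials $D$, which ref. [3] expected to be irrelevant, can itself change the Hall conductance.

**Theorem 3.** *Let $m,m'$ be integers and $N>\pi\max(|m-\frac12|,|m'-\frac12|)$. There are an admissible $b$ and an energy $E$ with the following property. If $H^V_N$ is rescaled so that both densities of states have the same second moment, then $E$ lies on a plateau $\sigma_H=m$ of $H^B_N$ and on a plateau $\sigma_H=m'$ of $H^V_N$.*

For $m,m'\in\{0,1\}$ this covers all $N\ge2$.

Theorem 2 also bears on the exponent, once the usual scaling hypothesis is granted.

**Corollary.** *Fix $N$ and $\sigma$, and suppose that one-parameter scaling holds with an exponent $\nu>0$ in the following sense. On every segment $\tilde g_\lambda=(1-\lambda)\tilde g_0+\lambda\tilde g_1$ of admissible kernels, each point $(E,\lambda)$ has a neighborhood in which $\xi$ lies between two constant multiples of $|t(E,\lambda)|^{-\nu}$, where $t$ is a $C^2$ function. Then some admissible field has a critical energy $E_c$ near which $\xi(E)\ge c\,|E-E_c|^{-2\nu}$.*

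*Proof.* If $t=\partial_Et=0$ at some point, then $|t|\le C|E-E_c|^2$ at that value of $\lambda$, and we are done. Otherwise the critical set over each segment is locally a graph over $\lambda$. It is compact, because the proof of Theorem 1(a) gives an $E_0$ that is uniform on the segment. The number of critical energies is then finite and independent of $\lambda$. Since the admissible kernels form a convex set, this number is the same for all of them. This contradicts Theorem 2. ∎

We now turn to the proofs of the theorems. The fields we construct have spectra that are sharply peaked at a few wave vectors. Locally they look periodic, but their amplitudes fluctuate by factors of order one and vanish at dislocations. We therefore first build periodic potentials whose gaps survive large changes of the amplitudes. We then show by a multiscale analysis that such a gap, present along closed contours, produces a plateau of the same height.

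All potentials below are sums of a bounded function and a smooth Gaussian field. Almost surely the latter and its gradient grow at most linearly. By Nelson's commutator theorem, applied with $R_1^2+R_2^2$, the operator $H$ is essentially self-adjoint on the rapidly decreasing vectors of the level. It thus depends continuously on coupling constants in the strong resolvent sense.

Let $\tau(A)=\mathbb E\langle\varphi_0,A\varphi_0\rangle$ be the trace per state. Expanding $[\Pi R_1\Pi,\Pi R_2\Pi]$ in (3) gives

$$\sigma_H(\Pi)=\tau(\Pi)+\mathcal C(\Pi),\qquad \mathcal C(\Pi)=-i\,\tau\big(\Pi\big[[R_1,\Pi],[R_2,\Pi]\big]\big).\tag{5}$$

**Lemma 1.** *Let $E$ and the coupling constants vary along a continuous path on which $\xi$ is bounded. Suppose that at each point $E$ is almost surely not an eigenvalue. Then $\sigma_H$ is constant on the path.*

*Proof.* At each point $\Pi_E$ is almost surely strongly continuous along convergent sequences of parameters. Hence $f_E$ is continuous in mean square. The bound on $\xi$ makes $x_1f_E$ and $x_2f_E$ continuous in mean square too. So $\sigma_H$ is continuous, and it is an integer. ∎

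*Proof of Theorem 1(b,c).* We first show that a given $E$ is almost surely not an eigenvalue. Choose $h>0$ almost everywhere, with $\hat h$ smooth and supported in a small disc around $0$ on which $\hat g\ne0$. The squared modulus of a band-limited function will do. Then $h=g*e$ with $e\in L^2$. Splitting off the component of $w$ along $e$ gives $H=H'+tPhP$, where $t$ is Gaussian and independent of $H'$. Eigenvectors with eigenvalue $E$ for different $t$ are orthogonal in the separable scalar product $\langle\cdot,h\,\cdot\rangle$. Only countably many $t$ can therefore have one.

Part (c) now follows from Lemma 1. Since $H$ and $-H$ have the same law, $\Pi_{-E}$ has the law of $P-\Pi_E$. Cyclicity of $\tau$ gives $\mathcal C(P-\Pi)=-\mathcal C(\Pi)$, which proves the symmetry in (b). A finite $\xi(0)$ would give $\sigma_H(0)=\frac12$, which is not an integer. ∎

The building block of the periodic potentials is Harper's operator near half-integer flux. Its low-lying spectrum is known to consist of Dirac Landau levels [13]. We need uniformity in the amplitudes, so we give a direct proof.

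Let $S=W(a)$ and $T=W(a')$ with $a\wedge a'=2\pi\alpha$. We use the gap labelling theorem and the Středa formula [13,14] in the following form. If a spectral projector of Harper's operator is bounded by gaps that stay open on an interval of $\alpha$, then $\tau$ is affine in $\alpha$ there, and $\mathcal C=-\alpha\,d\tau/d\alpha$.

**Lemma 2.** *For $0<\rho<1$ there are $c,C,\delta_0>0$ with the following property. If $\alpha\in\mathbb Z+\frac12+\delta$ with $0<\delta<\delta_0$, and $\rho\le|z|,|z'|\le1/\rho$, then $h=zS+z'T+\mathrm{h.c.}$ has no spectrum in $C\delta\le|E|\le c\sqrt\delta$. For $z=z'=1$, the projectors onto the lower and the central part of the spectrum satisfy*

$$\tau(\Pi^-)=\tfrac12-\delta,\quad\mathcal C(\Pi^-)=\alpha,\qquad\tau(\Pi^0)=2\delta,\quad\mathcal C(\Pi^0)=-2\alpha .\tag{6}$$

*Proof.* Absorb the phases of $z,z'$ into $S,T$. Write $h=X+Y$ with $X=z(S+S^\dagger)$ and $Y=z'(T+T^\dagger)$. We have $ST=\omega TS$ with $|1+\omega|\le2\pi\delta$, and

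$$\{X,Y\}=zz'\sum_{j,k=\pm1}(1+\omega^{jk})T^kS^j .$$

A second anticommutator with $X$ or $Y$ produces a second factor $1+\omega^{\pm1}$. Hence $\|\{\{X,Y\},h\}\|\le C\delta^2$. In approximate eigenvectors of $h$ with energy $E\ne0$, the expectation of this operator tends to $2E\langle\{X,Y\}\rangle$. In the limit, therefore,

$$\langle X^2+Y^2\rangle=E^2-\langle\{X,Y\}\rangle\le E^2+C\delta^2/|E| .$$

For a lower bound, take a unit vector $\psi$ and put $A=\|(1+S^2)\psi\|$ and $B=\|(1+T^2)\psi\|$. Then $\langle X^2+Y^2\rangle=z^2A^2+z'^2B^2$. The expectation of $[1+S^2,1+T^2]=(\omega^4-1)T^2S^2$ gives

$$2AB\ge2\sin(4\pi\delta)\,(1-A-B).$$

Thus $A^2+B^2\ge\min(\frac18,\sin4\pi\delta)$. Together the two bounds read $c\delta\le E^2+C\delta^2/|E|$, which proves the gap.

Now let $z=z'=1$ and $\delta=1/2n$ with $n$ large and odd. Then $h$ decomposes into $n\times n$ Bloch matrices, and $\tau$ is their normalized trace averaged over the Brillouin zone. The number $n_0$ of central eigenvalues is constant over the zone. A shift of the Bloch momentum reverses the sign of $h$, so the lower and upper parts contain equally many eigenvalues and $n_0$ is odd.

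On the central subspace the expectation of $X^2+Y^2=h^2-\{X,Y\}$ is at most $8\pi\delta+O(\delta^2)$. The inequalities of Jensen and of Golden and Thompson, with $t=1/8\pi\delta$, give

$$\frac{n_0}{n}e^{-1-O(\delta)}\le\tau\big(e^{-tX^2}e^{-tY^2}\big)=\Big(\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{-4t\cos^2\phi}\Big)^2=\frac{1+o(1)}{n}.$$

So $n_0<3$, and hence $n_0=1$. This gives the values of $\tau$ in (6) for all large odd $n$. The Středa formula gives the rest. ∎

**Lemma 3.** *Given $\rho$ and $m_1,\dots,m_r$, there are commensurate wave vectors $a_1,\dots,a_{2r}\neq0$ with $D(a_i^2/2)\ne0$, constants $c_i,\Delta>0$, and energies $E_1<\dots<E_r<0$ with the following property. For*

$$v_z(x)=\sum_ic_i\,2\,\mathrm{Re}\,(z_ie^{ia_i\cdot x}),\qquad\rho\le|z_i|\le1/\rho,$$

*each $E_j$ is at distance at least $\Delta$ from the spectrum of $Pv_zP$. When all $z_i=1$, we have $\sigma_H(E_j)=m_j$.*

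*Proof.* We add $r$ commuting Harper operators, each of which splits the central band of its predecessors.

Put $s_0=1$ and $s_j=1-2m_j$. Choose distinct odd primes $n_r,n_{r-1},\dots,n_1$ in this order, larger than all $|s_j|$, such that

$$s_in_i\equiv s_{i-1}\pmod{n_{i+1}\cdots n_r}.$$

By Dirichlet's theorem each can be taken arbitrarily large. Put $Q_0=1$, $Q_j=n_1\cdots n_j$, and

$$p_j=\tfrac12Q_{j-1}(s_{j-1}-s_jn_j).\tag{7}$$

These are nonzero integers, and $n_j$ divides $p_i$ for $i\ne j$. For $i<j$ we have $Q_is_i\equiv Q_{i-1}s_{i-1}\pmod{n_j}$, so $2p_j\equiv1\pmod{n_j}$.

Take $a_j=\sqrt{2\pi}\,\lambda p_je_1$ and $a_{r+j}=\sqrt{2\pi}\,e_2/(\lambda n_j)$, with $\lambda$ chosen to avoid the zeros of $D$. Then $a_i\wedge a_{r+j}=2\pi p_i/n_j$. The Harper operators $h_j$ built from the pairs $(a_j,a_{r+j})$ therefore have mutually commuting generators. Their parameters are $\alpha_j=p_j/n_j$ and $\delta_j=1/2n_j$. We choose the $c_i$ so that $Pv_zP=\sum_j\epsilon_jh_j$, with $\epsilon_j$ as follows.

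Write $d_j=c\sqrt{\delta_j}$, and note that $d_j\le\|h_j\|\le4/\rho$. Set $\epsilon_r=1$ and $\epsilon_jd_j=32\rho^{-1}\sum_{i>j}\epsilon_i$ for $j<r$. The product $\epsilon_jd_j$ is fixed before $n_j$ is chosen, and $\delta_j/d_j\to0$ as $n_j\to\infty$. We can thus arrange that $\epsilon_jC\delta_j\le\epsilon_rd_r/8r$ for all $j$. It follows that

$$\sum_{i>j}\epsilon_i\|h_i\|\le\tfrac18\epsilon_jd_j,\qquad\sum_{i\le j}\epsilon_iC\delta_i\le\tfrac18\epsilon_jd_j .$$

Let $(\lambda_1,\dots,\lambda_r)$ be a point of the joint spectrum, and let $i$ be the first index with $|\lambda_i|\ge d_i$. If $i\le j$, then $\sum_k\epsilon_k\lambda_k$ has the sign of $\lambda_i$ and modulus at least $\frac34\epsilon_jd_j$. If there is no such $i\le j$, the modulus is at most $\frac14\epsilon_jd_j$. Hence $E_j=-\frac12\epsilon_jd_j$ lies in a gap, with $\Delta=\frac14\epsilon_rd_r$. Its Fermi projector is

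$$\sum_{i\le j}Z_{i-1}\Pi_i^-,\qquad Z_i=\Pi_1^0\cdots\Pi^0_i,\quad Z_0=P .$$

It remains to compute $\sigma_H$ at $z_i=1$. Let $\Pi$ be one of the projectors of $h_i$, and let $A$ commute with the generators $S_i,T_i$. Conjugation by $S_i$ and $T_i$ shows that $\tau(AS_i^kT_i^l)=0$ unless $n_i$ divides $k$ and $l$. Among these terms only $k=l=0$ occurs in $\Pi$, because $\Pi$ has constant rank over the Brillouin zone. Therefore $\tau(A\Pi)=\tau(A)\tau(\Pi)$.

The derivations $[R_\mu,\cdot]$ preserve the algebra of each pair of generators. The mixed terms in $\mathcal C(Z_{i-1}\Pi)$ vanish because $\Pi[R_\mu,\Pi]\Pi=0$. Applying the factorization to one projector at a time, we obtain

$$\sigma_H(Z_{i-1}\Pi)=\sigma_H(Z_{i-1})\,\tau(\Pi)+\mathcal C(\Pi)/Q_{i-1}.$$

By (6), (7) and induction,

$$\sigma_H(Z_i)=\frac{s_{i-1}-2p_i/Q_{i-1}}{n_i}=s_i,\qquad\sigma_H(Z_{i-1}\Pi_i^-)=\frac{s_{i-1}-s_i}{2}.$$

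Chern numbers are additive, so $\sigma_H(E_j)=\frac12(1-s_j)=m_j$. ∎

We next set up the localization argument. It adapts the multiscale method [15] to a single Landau level. The use of classically forbidden ribbons to start the induction goes back to ref. [8]. The use of a deformation to identify the Hall conductance follows ref. [9].

Let $v_p$ be a smooth periodic potential. Let $v_c$ be constant on each of its period cells, with independent values uniform in $[-1,1]$. We consider

$$v=\theta v_p+(1-\theta)\,g*w+\beta v_c,\tag{8}$$

where $(\theta,\beta)$ runs along the polygon $(0,0)\to(0,\beta_0)\to(1,\beta_0)$. To make (8) homogeneous, we translate $v_p$ and $v_c$ by a common uniformly distributed vector. We condition on this vector in all estimates.

Let $\Lambda=\Lambda_L(x)=x+[-L,L]^2$. Define $v^\Lambda$ on $\Lambda$ by replacing $w$ with its restriction to $\Lambda_{2L}(x)$. For fixed $E$ put

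$$u_\Lambda=(v^\Lambda-E-1)\,1_\Lambda,\qquad G_\Lambda(\eta)=(1-i\eta+Pu_\Lambda P)^{-1}\quad\text{on }L^2(\mathbb R^2).$$

We write "in" for $\Lambda_{L/4}(x)$ and "out" for the complement of $\Lambda_{L/2}(x)$. With $\gamma(L)=\exp(-L^\zeta)$, we call $\Lambda$ *good* if

$$|u_\Lambda|\le3L,\qquad\|G_\Lambda(0)\|\le\gamma(L)^{-1/10},\qquad\sup_{\eta\in\mathbb R}\|1_{\rm in}G_\Lambda(\eta)1_{\rm out}\|\le\gamma(L).$$

This event depends only on the randomness in $\Lambda_{2L}(x)$. Note that $\|G_\Lambda(\eta)\|\le\|G_\Lambda(0)\|$ and $G_\Lambda(\eta)^\dagger=G_\Lambda(-\eta)$. The symbol $\lesssim$ will mean "at most a fixed power of $L$ times".

Assume that

$$\|g\|_{H^2}\le K,\quad\int g\ge\frac1K,\quad|E|\le L_0^{1/3},\quad\|g\|^2_{H^2(|x|>L)}\le e^{-L}\ \text{ for }L\ge L_0 .\tag{9}$$

If $L_0$ is large in terms of $K$, $\beta_0$, $v_p$ and its cells, then every box with $L\ge L_0$ has the following two properties.

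**(A)** With probability at least $1-e^{-L/10}$, we have $|v(y)-E-1|\le L+|y-x|$ for all $y$, and $|v-v^\Lambda|\le e^{-L/10}$ on $\Lambda$.

The first bound follows from the Gaussian tail of the supremum over unit squares. The second follows from $\mathbb E\|v-v^\Lambda\|^2_{H^2(\Lambda)}\le CL^2e^{-L}$ and the inequalities of Sobolev and Markov.

**(B)** There is a nonrandom function $h$, with $1\le h\le3$ on $\Lambda$, such that the laws of $v^\Lambda$ and $v^\Lambda+th$ differ in total variation by at most $L^3|t|$.

For $\theta=0$, shift $w$ on $\Lambda_{2L}(x)$ by the constant $2t/\int g$. By the Cameron–Martin formula this costs at most $8KL|t|$. For $\beta=\beta_0$, shift each of the $O(L^2)$ cell variables by $t/\beta_0$.

The next lemma is a Wegner estimate, proved by the usual monotone shift [16].

**Lemma 4.** *Under (B), the probability that $|u_\Lambda|\le3L$ and $\|G_\Lambda(0)\|>1/\varepsilon$ is $\lesssim\varepsilon$.*

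*Proof.* We may assume $\varepsilon<1/(18L+18)$. Let $\lambda_j(u)$ be the min-max eigenvalues of $1+PuP$. If $|u_\Lambda|\le3L$, at most $2\,\mathrm{Tr}\,P|u_\Lambda|P\lesssim1$ of them lie below $\frac12$.

Replace $u_\Lambda$ by $u_\Lambda+th1_\Lambda$ with $0\le t\le1$. A normalized eigenvector with eigenvalue below $\frac12$ satisfies $\frac12\le(3L+3)\|1_\Lambda\psi\|^2$. Such an eigenvalue therefore increases at a rate of at least $1/(6L+6)$. The shift $t=(18L+18)\varepsilon$ thus moves every eigenvalue in $[-\varepsilon,\varepsilon]$ above $\varepsilon$. By monotonicity,

$$\mathbb P\big(|\lambda_j|\le\varepsilon,\ |u_\Lambda|\le3L\big)\le\mathbb P\big(\lambda_j(u_\Lambda)\le\varepsilon\big)-\mathbb P\big(\lambda_j(u_\Lambda+th1_\Lambda)\le\varepsilon\big)\le L^3t .$$

Summing over $j$ gives the claim. ∎

The kernel of $P$ has modulus $e^{-|x-y|^2/4}/2\pi$. For $|u|\le M$, the kernel of $PuP$ is therefore bounded by $Me^{-|x-y|^2/8}/2\pi$. Conjugation with $e^{\mu\phi}$, for a 1-Lipschitz function $\phi$ and $\mu\le1$, changes $PuP$ by at most $C\mu M$ in norm. This yields the Combes–Thomas bound [17]. If $G(\eta)=(1-i\eta+PuP)^{-1}$ and $\|G(0)\|\le1/d$, then

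$$\|1_AG(\eta)1_B\|\le\frac2d\exp\big(-c\min(1,d/M)\,\mathrm{dist}(A,B)\big).\tag{10}$$

The following lemma shows that one opaque contour screens the inside of a box from the outside.

**Lemma 5.** *Let $l$ be large, $e^{-\sqrt l}\le\gamma\le1$, and $M,t\ge1$. Suppose $|u|\le M$ and $\|G(0)\|\le t$. Let $\Gamma=\partial\Lambda_{L'}(x)$ with $L/4+l\le L'\le L/2-l$, and mark $J$ points $y$ on $\Gamma$ at spacings of at most $l/4$. Suppose that for each $y$ there is $u_y$ with $|u_y|\le M$ and $|u-u_y|\le\gamma^2$ on $\Lambda_l(y)$, whose resolvent satisfies*

$$\|G_y(0)\|\le1/\gamma,\qquad\sup_\eta\|1_{\Lambda_{l/4}(y)}G_y(\eta)1_{\Lambda_{l/2}(y)^c}\|\le\gamma .$$

*Then $\sup_\eta\|1_{\rm in}G(\eta)1_{\rm out}\|\le CJ^2M^3t^2\gamma^2$.*

*Proof.* Let $\chi_y$ be the indicator of $\Lambda_{l/4}(y)$. The resolvent identity reads

$$\chi_yG=\chi_yG_y+\chi_yG_yP(u_y-u)PG .$$

Treating $\Lambda_l(y)$ and its complement separately, we find

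$$\|\chi_yG_yP(u_y-u)\|\le\gamma+2M\big(\gamma+2\gamma^{-1}e^{-l^2/16}\big)\le CM\gamma .$$

Let "mid" be the set within distance $l/8$ of $\Gamma$ in the maximum norm. It is covered by the squares $\Lambda_{l/4}(y)$. Hence $\|1_{\rm mid}G1_{\rm out}\|\le CJMt\gamma$. The same argument and an adjoint give this bound for $\|1_{\rm in}G1_{\rm mid}\|$.

With $\chi$ the indicator of $\Lambda_{L'}(x)$,

$$1_{\rm in}G1_{\rm out}=1_{\rm in}G\,[PuP,\chi]\,G1_{\rm out}.$$

The commutator has norm at most $2M$. By the Schur test it differs from its compression to "mid" by at most $4Me^{-l^2/512}$. Combining these bounds proves the lemma. ∎

**Lemma 6.** *Suppose that $L_0$ exceeds an absolute constant and that (A) and (B) hold for $L\ge L_0$. Suppose that every box of size $L_0$ is good with probability at least $1-10^{-7}$. Then (4) holds with constants that depend only on $L_0$, and $E$ is almost surely not an eigenvalue.*

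*Proof.* Let $p(L)$ be the supremum over $x$ of the probability that $\Lambda_L(x)$ is not good. Put $L=100l$, so that $\gamma(L)=\gamma(l)^{3/2}$.

Consider the two contours with $L'=30l$ and $L'=40l$. Each carries at most $1280$ boxes of size $l$, and boxes on different contours are independent. Except with probability $(1280\,p(l))^2$, all boxes on one of the contours are good.

By (A) and Lemma 4, the remaining hypotheses of Lemma 5 hold except with probability $\gamma(L)^{1/20}$. Here $u=u_\Lambda$, $u_y=u_{\Lambda_l(y)}$, $M=3L$, $t=\gamma(L)^{-1/10}$ and $\gamma=\gamma(l)$. Lemma 5 then gives a bound $\lesssim\gamma(l)^{17/10}$, which is less than $\gamma(L)$. Hence

$$p(100l)\le(1280\,p(l))^2+\gamma(100l)^{1/20}.$$

Since $1280^2\cdot10^{-7}<\frac14$, induction gives

$$1280^2\,p(L_k)\le4^{-(3/2)^k}=4^{-(L_k/L_0)^\zeta},\qquad L_k=100^kL_0 .$$

Now let $\Lambda=\Lambda_L(x)$ be good and satisfy (A). Write $\gamma=\gamma(L)$ and $\psi=G_\Lambda(\eta)\varphi_x$. Then $\|\psi\|\le\gamma^{-1/10}$ and $\|1_{\rm out}\psi\|\le2\gamma$. With $u=v-E-1$,

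$$(H-E-i\eta)\psi=\varphi_x+P(u-u_\Lambda)\psi .$$

The last term has norm $\lesssim\gamma$. On $\Lambda$ this follows from (A), and on $\Lambda_{2L}(x)\setminus\Lambda$ from the bound on $1_{\rm out}\psi$. Farther out, $(1-i\eta)\psi=\varphi_x-Pu_\Lambda\psi$ has a Gaussian tail. Therefore

$$\|(H-E-i\eta)^{-1}\varphi_x-\psi\|\lesssim\gamma/|\eta| .\tag{11}$$

Put $a=\gamma^{1/2}$. For real $s$, with the convention $\mathrm{sgn}\,0=-1$,

$$\Big|\,\mathrm{sgn}\,s-\frac1\pi\int_{a<|\eta|<1/a}\frac{d\eta}{s-i\eta}\Big|\le\frac{2a}{|s-ia|}+a|s| .$$

Apply this with $s=H-E$ to the vector $\varphi_x$. By (11), the integral contributes $\lesssim\gamma/a$ to the norm on "out". The two error terms contribute $\lesssim a\gamma^{-1/10}$ and $\lesssim a$. Thus $\|1_{\rm out}\Pi_E\varphi_x\|\lesssim\gamma^{2/5}$, and together with the bound on $p(L_k)$ this gives (4).

The component of $\varphi_x$ in the eigenspace of $E$ has norm at most $a\|(H-E-ia)^{-1}\varphi_x\|\lesssim\gamma^{2/5}$. Letting $k\to\infty$ shows that it vanishes almost surely. A countable dense set of points $x$ gives the last claim. ∎

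*Proof of Theorem 1(a).* Take $v_p=0$ with unit cells, $\beta_0=1$, and $L_0=|E|^3$ for large negative $E$. Then (9) holds. With probability tending to one, $|v^\Lambda|\le|E|/2$ on a box of size $L_0$, and so $0\le u_\Lambda\le2|E|$. By (10) with $d=1$, the box is good.

Lemmas 6 and 1 apply along the whole polygon. At its end $\Pi_E=0$, so $\sigma_H=0$. All constants are locally uniform in $E$ and uniform on a segment of kernels. Positive energies follow by symmetry. ∎

*Proof of Theorem 2.* Fix a smooth function $k\ge0$ supported in the unit disc, with $\|k\|_2=1$. For $\kappa>0$, wave vectors $a_1,\dots,a_{2r}\ne0$ and $a_0=0$, define envelope fields by

$$z_i(\kappa x)=\int\kappa\,k(\kappa(x-y))\,e^{-ia_i\cdot y}\,w(dy).$$

We first choose $\rho$, independently of the wave vectors. The variances of the derivatives of $z_i$ are bounded in terms of $k$ alone. So there is $M_0=M_0(r,k)$ such that, except with probability $10^{-8}$, all $|z_i|+|\nabla z_i|\le M_0$ on a given square of side 2.

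For $i\ge1$ we have $\mathbb E|z_i|^2=1$, and $\mathbb Ez_i^2\to0$ as $\kappa\to0$. The amplitudes that occur along the polygon are $z_i^\theta=(1-\theta)z_i+\theta e^{i\phi_i}$, with phases $\phi_i$ fixed by the translation. For small $\kappa$, their densities in the disc of radius $\frac14$ are bounded by an absolute constant, uniformly in $\theta$.

On the concentric square contour of side $0.8$, choose points at spacing $\rho/M_0$. The probability that some $|z_i^\theta|<2\rho$ at one of them is at most $CrM_0\rho$. Fix $\rho\le1/(M_0+1)$ so that this is below $10^{-8}$. Except with probability $2\cdot10^{-8}$, we then have

$$\rho\le|z_i^\theta|\le1/\rho\quad\text{on the whole contour, for }i=1,\dots,2r.\tag{12}$$

Now take $a_i$, $c_i$, $\Delta$ and $E_j$ from Lemma 3. Let $v_p$ be the potential $v_z$ with all $z_i=1$. For a small $\mu>0$ define the trial kernel

$$\tilde g_\kappa(x)=\kappa\,k(\kappa x)\Big[\mu+\sum_{i=1}^{2r}\frac{2c_i\cos(a_i\cdot x)}{D(a_i^2/2)}\Big].\tag{13}$$

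The kernel $g_\kappa=D(-\nabla^2/2)\tilde g_\kappa$ generates the field

$$\mu D(0)\,z_0(\kappa x)+\sum_ic_i\,2\,\mathrm{Re}\big[z_i(\kappa x)e^{ia_i\cdot x}\big]$$

plus a remainder. The remainder has the same form, with $k$ replaced by functions that are $O(\kappa)$ together with all derivatives. On a box of size $L_0=1/\kappa$ it tends to zero uniformly, in probability.

As $\kappa\to0$, the norm $\|g_\kappa\|_{H^2}$ stays bounded and $\int g_\kappa\to\infty$. Also $g_\kappa$ vanishes for $|x|>L_0$. Hence (9) holds with $K$ independent of $\kappa$.

Let $\Lambda$ have size $L_0$, let $\Gamma$ be its contour with $L'=0.4L_0$, and put $l=\vartheta L_0$. For $y\in\Gamma$, let $v_y$ be the periodic potential $v_z$ with the amplitudes frozen at $z_i^\theta(\kappa y)$. Choose $\vartheta\le\frac1{10}$, $\mu$ and $\beta_0$ small, and then $\kappa$ small. Except with probability $3\cdot10^{-8}$, (12) holds and

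$$|v^\Lambda-v_y|\le\Delta/4\quad\text{on }\Lambda_l(y)\text{ for all }y\in\Gamma .\tag{14}$$

We now replace $\tilde g_\kappa$ by an admissible kernel. Polynomials times $e^{-x^2/\sigma^2}$ are dense in the Sobolev space of order $2N+2$ with weight $e^{|x|}$. Indeed, if a continuous functional annihilates all of them, its product with $e^{-x^2/\sigma^2}$ has an entire Fourier transform with vanishing Taylor series, so the functional is zero.

We can therefore choose an admissible $\tilde g$ so close to $\tilde g_\kappa$ that $g=D(-\nabla^2/2)\tilde g$ still satisfies (9), with $K$ doubled. We can also ensure that (12) and (14), the latter with $\Delta/2$ in place of $\Delta/4$, hold except with probability $4\cdot10^{-8}$.

Let $|E-E_j|\le\Delta/4$, and on this event put

$$u_y=v_y-E-1+(v^\Lambda-v_y)1_{\Lambda_l(y)} .$$

This function equals $u_\Lambda$ on $\Lambda_l(y)$, and it is bounded independently of $\kappa$. By Lemma 3, $\|G_y(0)\|\le\max(1,4/\Delta)$. By (10), the hypotheses of Lemma 5 on $G_y$ hold with $\gamma=e^{-\sqrt l}$ and $J\le C/\vartheta$.

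Lemma 4 and (A) give $|u_\Lambda|\le3L_0$ and $\|G_\Lambda(0)\|\le\gamma(L_0)^{-1/10}$, with probability tending to one as $\kappa\to0$. Since $\zeta<\frac12$, Lemma 5 shows that $\Lambda$ is good with probability at least $1-10^{-7}$, provided $\kappa$ was taken small enough.

All these bounds are uniform along the polygon and in $E$. By Lemma 6, (4) holds uniformly. By Lemma 1, $\sigma_H$ has the same value for $v=g*w$ as for $v=v_p+\beta_0v_c$. For $\beta_0<\Delta/2$ we can finally switch off $v_c$ while $E$ stays in a spectral gap, where (10) bounds $\xi$. Lemma 3 gives $\sigma_H=m_j$ on the whole interval $|E-E_j|\le\Delta/4$. ∎

*Proof of Theorem 3.* Write $D_V=\mathcal L_N$ and $D_B=\frac12\mathcal L_N-\mathcal L_N'$. The zeros of $\mathcal L_N$ are simple and have mean $N$. The largest one, $x_V$, therefore satisfies $x_V\ge N$ and $D_B(x_V)\ne0$. Beyond $x_V$ the ratio $\mathcal L_N'/\mathcal L_N$ decreases from $\infty$ to $0$. So $D_B$ has a zero $x_B>x_V$, and $D_V(x_B)\ne0$.

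Two vectors with $a^2/2=a'^2/2=x$ can realize any $|\alpha|\le x/\pi$. For a large odd $n$, choose one pair with $x=x_V$ and $\alpha=m-\frac12+1/2n$. Choose another with $x=x_B$ and $\alpha=m'-\frac12+1/2n$. By Lemma 2, the two Harper operators have gaps at a common negative energy $E$. By (5) and (6), their Hall conductances there are $m$ and $m'$.

Include both pairs in the trial kernel (13). Use the denominator $D_B$ for the first pair and $D_V$ for the second. The operator $D_B(-\nabla^2/2)$ reduces the second pair to a part of the $O(\kappa)$ remainder, and $D_V(-\nabla^2/2)$ does the same to the first. The proof of Theorem 2 with $r=1$ then applies to both Hamiltonians with the same admissible $b$.

Both plateaus contain a fixed interval around $E$. The ratio of the two second moments tends to one as $\mu$, $\kappa$ and the approximation error tend to zero. The rescaling therefore leaves $E$ on both plateaus. ∎

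In conclusion, we have shown that the random Landau matrices with polynomial weight have no common phase diagram. Apart from the plateaus in the tails and the particle-hole symmetry, any finite sequence of Hall plateaus can be produced inside one Landau level by short-range Gaussian disorder, magnetic or electrostatic. The conjecture of ref. [3] is thus false if the critical behavior is taken to include the number of transitions and the plateaus they separate. As a statement about the exponent for all weights, it is incompatible with one-parameter scaling. That last conclusion is conditional, and the exceptional weights it yields may be fine-tuned. Our fields are anisotropic, and we have no useful bound on the degree of their polynomials. Whether a field with purely Gaussian correlations has a single critical energy, with the exponent of the integer effect, remains open.

---

[1] J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989); J. K. Jain, S. A. Kivelson, and N. Trivedi, Phys. Rev. Lett. **64**, 1297 (1990).

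[2] B. Huckestein, Rev. Mod. Phys. **67**, 357 (1995).

[3] B. Huckestein, *Charged particles in random magnetic fields and the critical behavior in the fractional quantum Hall effect*, arXiv:cond-mat/9511017.

[4] *Study of Scaling in the Fractional Quantum Hall Effect*, arXiv:cond-mat/9512021; K. S. Huang, S. Raghu, and P. Kumar, arXiv:2009.07871.

[5] N. Sandler, H. R. Maei, and J. Kondev, arXiv:cond-mat/0311484.

[6] Y. Tan, Phys. Rev. B **49**, 1827 (1994); B. Huckestein, Phys. Rev. Lett. **72**, 1080 (1994).

[7] M. Koshino and T. Ando, arXiv:cond-mat/0606168.

[8] J. M. Combes and P. D. Hislop, Commun. Math. Phys. **177**, 603 (1996); W.-M. Wang, J. Funct. Anal. **146**, 1 (1997).

[9] F. Germinet, A. Klein, and J. H. Schenker, Ann. of Math. **166**, 215 (2007); arXiv:0812.0392.

[10] N. Dombrowski, F. Germinet, and G. Raikov, arXiv:1005.2789.

[11] L. Erdős and D. Hasler, arXiv:1103.3744.

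[12] J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994); M. Aizenman and G. M. Graf, J. Phys. A **31**, 6783 (1998).

[13] R. Rammal and J. Bellissard, J. Phys. France **51**, 1803 (1990). For central gaps see also I. Krasovsky, arXiv:1602.08624.

[14] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982); P. Středa, J. Phys. C **15**, L717 (1982).

[15] J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); F. Germinet and A. Klein, Commun. Math. Phys. **222**, 415 (2001).

[16] F. Wegner, Z. Phys. B **44**, 9 (1981); P. Stollmann, Arch. Math. **75**, 307 (2000).

[17] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
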